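\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B^n}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\,d}
\newcommand{\D}{\mathscr D}
\newcommand{\q}{\mathfrak q}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Mc}{\mathcal M_c^+}

\title[Weighted Neumann bounds via stable cuts]
{The sharp weighted Neumann bound in dimensions three through six via stable cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35P15; Secondary 49R05, 58E20}
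\keywords{Weighted Neumann eigenvalues, Steklov eigenvalues, Harmonic maps, Nodal sets}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Liu, and Yang that, for $3\le n\le6$, a ball with an explicit radial density maximizes the mass-normalized first weighted Neumann eigenvalue among Euclidean domains of given volume. The sharp constant and the equality cases are included. The proof uses no center of mass, no fixed-point theorem, and no separation of variables. It rests on the observation that every continuous function has a level set such that vanishing on this set can replace the mean-zero condition in the Poincar\'e inequality, with no loss in the constant.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

By the theorems of Szeg\H{o} \cite{Sze54} and Weinberger \cite{Wei56}, balls have the largest first positive Neumann eigenvalue among Euclidean domains of a given volume. One may also let the mass distribution vary. This leads to the eigenvalues of measures studied by Grigor'yan, Netrusov, and Yau \cite{GNY04} and by Kokarev \cite{Kok14}. Boundary measures give the Steklov problem, and Girouard, Karpukhin, and Lagac\'e \cite{GKL21} showed that Steklov spectra of perforated domains approximate the spectra of interior densities.

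Vinokurov \cite{Vin26} maximized the first eigenvalue over both the domain and the measure in dimensions $n\ge7$, where the optimal pair is a ball with density $|x|^{-2}$. He asked whether the ball is still optimal for $3\le n\le6$ \cite[Question~1.12]{Vin26}. Chen, Liu, and Yang \cite{CLY26} proved that it is, and that the optimal weight is the energy density of a harmonic map of J\"ager and Kaul \cite{JK83}. Chen, Liu, and Vinokurov \cite{CLV26} have since solved a related problem for the second eigenvalue on spheres.

These three papers follow Weinberger and Hersch \cite{Her70} in using a topological argument to make all trial functions orthogonal to the constants at once. In this paper we prove the theorem of \cite{CLY26} without making the trial functions orthogonal to anything.

\subsection{Variational setting}
Let $\Om\subset\R^n$ be bounded, open, and nonempty. We write $\D(\Om)=H^1(\Om)\cap C^0(\overline\Om)$, and $\Mc(\overline\Om)$ for the set of finite nonnegative Radon measures on $\overline\Om$ without atoms. For $0\ne\mu\in\Mc(\overline\Om)$, define
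\begin{equation*}
\lambda_1^N(\Om,\mu)=\inf\left\{\frac{\int_\Om|\nabla v|^2\dd x}{\int v^2\dd\mu}\ :\ v\in\D(\Om),\ \int v\dd\mu=0,\ \int v^2\dd\mu>0\right\}.
\end{equation*}
This is finite, because some coordinate function is not $\mu$-almost everywhere constant. The mass-normalized eigenvalue is $\overline\lambda_1^N(\Om,\mu)=\mu(\overline\Om)\lambda_1^N(\Om,\mu)$, with $\overline\lambda_1^N(\Om,0)=0$. It is invariant under translations and under multiplication of $\mu$ by a positive constant. Dilating the pair $(\Om,\mu)$ by a factor $s$ multiplies it by $s^{n-2}$.

When $|\partial\Om|=\mathcal H^{n-1}(\partial\Om)$ is finite, the first Steklov eigenvalue is defined, as in \cite{Vin26}, by $\sigma_1(\Om)=\lambda_1^N(\Om,\mathcal H^{n-1}|_{\partial\Om})$.

\subsection{Main results}
Let $B_R=B_R(0)$, $\B=B_1$, and $\omega_n=|\B|$. The sharp constant is defined through the following classical fact \cite[Section~2]{JK83}; see also Remark~\ref{rem:threshold}. For $3\le n\le6$, the problem
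\begin{equation}\label{eq:profile}
\begin{cases}
\ \displaystyle f''+\frac{n-1}{r}f'=\frac{n-1}{r^2}\sin f\cos f,\quad 0<r<1,\\[4pt]
\ f(0)=0,\qquad f'>0\ \text{on }[0,1),\qquad f'(1)=0,
\end{cases}
\end{equation}
has a unique solution that extends to a smooth odd function on $[-1,1]$, and the angle $\vartheta_n=f(1)$ lies in $(\pi/2,\pi)$. With $r=|x|$, put
\begin{equation}\label{eq:QK}
Q(x)=Q(r)=f'(r)^2+\frac{n-1}{r^2}\sin^2f(r),\qquad
K_n=\frac{n(n-1)}{n-2}\,\omega_n\sin^2\vartheta_n.
\end{equation}

\begin{theorem}[{\cite[Theorem~1.1]{CLY26}}]\label{thm:main}
Let $3\le n\le6$. Then $\overline\lambda_1^N(\B,Q\dd x)=K_n$. For every bounded open set $\Om\subset\R^n$ of volume $\omega_nR^n>0$ and every $\mu\in\Mc(\overline\Om)$,
\begin{equation}\label{eq:main}
\overline\lambda_1^N(\Om,\mu)\le K_nR^{n-2}.
\end{equation}
In the case of equality there are $c\in\R^n$ and $a>0$ with
\begin{equation}\label{eq:rigid}
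|\Om\mathbin\triangle B_R(c)|=0,\qquad\overline\Om=\overline{B_R(c)},\qquad\mu=aQ(|x-c|/R)\dd x.
\end{equation}
Among Lipschitz domains, the extremal pairs are exactly the balls $B_R(c)$ with these measures.
\end{theorem}

In \cite{CLY26} the set $\Om$ is assumed to be admissible in the sense of \cite[Definition~1.1]{Vin26}. We do not need this hypothesis. The Steklov inequality of that paper follows as it does there.

\begin{corollary}[{\cite[Corollary~1.4]{CLY26}}]\label{cor:steklov}
If $3\le n\le6$ and $\Om\subset\R^n$ is a nonempty bounded open set with $|\partial\Om|<\infty$, then
\begin{equation*}
\sigma_1(\Om)|\partial\Om|\,|\Om|^{(2-n)/n}<K_n\omega_n^{(2-n)/n}.
\end{equation*}
The constant cannot be lowered, even for $C^1$ subdomains of $\B$.
\end{corollary}

\begin{remark}[What is simplified]
The proof in \cite{CLY26} has two long steps. The first solves $n+1$ coupled mean-zero equations for the center and scale of a trial map, using a uniform small-ball estimate and Brouwer's theorem \cite[Section~3.1]{CLY26}. The second computes a Morse index on the ball by expansion in spherical harmonics \cite[Section~3.3]{CLY26}.

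We replace both steps by one notion. A \emph{stable cut} is a set such that all functions vanishing on it satisfy the Poincar\'e inequality with the constant $\lambda_1^N$. Lemma~\ref{lem:cut} finds one among the level sets of any continuous function, by taking a supremum. A cut serves all trial functions that vanish on it, so the choices do not interact: the $n$ coordinates of the center are chosen separately, and the scale is chosen afterwards. On the model ball, the nodal sets of the trial functions are stable cuts, and this identifies the first eigenvalue in a few lines.
\end{remark}

\begin{remark}[What is borrowed]
The trial map, the identities in Lemma~\ref{lem:energy}, and the test functions used for rigidity come from \cite{CLY26}. We prove everything that we use about them. Constant continuation and mass transplantation are due to Weinberger \cite{Wei56}, and summation over the coordinates of a sphere-valued map is due to Hersch \cite{Her70}. The ingredients of Lemma~\ref{lem:cut} are also familiar. Disjointly supported test functions are a standard tool \cite{GNY04}, used in \cite[Lemma~2.1]{Vin26} to obtain a local Poincar\'e inequality. Splitting at a well-chosen point is a known device for spectral gaps on the line; see Miclo \cite{Mic08}. Proposition~\ref{prop:ball} uses the classical Picone identity and a standard reflection argument. Our contribution is the use of cuts in place of the center of mass, which we have not seen elsewhere.
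\end{remark}

Section~\ref{sec:map} estimates the energy of the trial map. Section~\ref{sec:cuts} introduces stable cuts and applies them to the model ball. Theorem~\ref{thm:main} and Corollary~\ref{cor:steklov} are proved in Section~\ref{sec:proof}.

\section{The comparison map}\label{sec:map}

\subsection{The map and its nodal sets}
Set $f(r)=\vartheta_n$ for $r\ge1$, and let \eqref{eq:QK} define $Q$ for these radii as well. The map
\begin{equation*}
U(x)=\Bigl(\frac{\sin f(r)}{r}\,x,\ \cos f(r)\Bigr)\in\R^{n+1}
\end{equation*}
is smooth on $\overline{\B}$ because $f$ is smooth and odd, and it is $C^1$ on $\R^n$ because $f'(1)=0$. It satisfies $|U|=1$ and $|\nabla U|^2=Q$. In particular, $Q$ is continuous on $\R^n$ and smooth on $\overline{\B}$. It is positive, with $Q(0)=nf'(0)^2$. In polar coordinates, \eqref{eq:profile} gives
\begin{equation}\label{eq:harmonic}
-\Delta U=QU\quad\text{in }\B,\qquad\partial_\nu U=0\quad\text{on }\partial\B.
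\end{equation}
Let $r_0\in(0,1)$ be the radius at which $f=\pi/2$. Since $0<f<\pi$ for $r>0$, the nodal sets $Z_j=\{U_j=0\}$ are $n$ hyperplanes and a sphere:
\begin{equation}\label{eq:nodal}
Z_j=\{x_j=0\}\quad(1\le j\le n),\qquad Z_{n+1}=\{|x|=r_0\}.
\end{equation}

\subsection{The energy estimate}

\begin{lemma}\label{lem:energy}
If $|\Om|=\omega_nR^n>0$, then $\int_\Om Q\dd x\le K_nR^{n-2}$. Equality holds if and only if $R\ge1$ and $|\Om\mathbin\triangle B_R|=0$.
\end{lemma}

\begin{proof}
Let $P(r)=(n-1)\sin^2f-r^2f'^2$, a continuous function on $[0,\infty)$. After multiplication by $f'$, the differential equation in \eqref{eq:profile} holds for $r>1$ too. For all positive $r\ne1$ it yields
\begin{equation}\label{eq:derivatives}
Q'=-\frac{2(n-1)}{r^3}\bigl[(rf'-\sin f\cos f)^2+\sin^4f\bigr],\qquad P'=2(n-2)rf'^2.
\end{equation}
The first identity shows that $Q$ is strictly decreasing. Since $|\Om\setminus B_R|=|B_R\setminus\Om|$,
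\begin{equation*}
\int_{B_R}Q\dd x-\int_\Om Q\dd x=\int_{\Om\mathbin\triangle B_R}|Q(x)-Q(R)|\dd x,
\end{equation*}
which is positive unless $|\Om\mathbin\triangle B_R|=0$. The second identity gives $(r^{n-2}P)'=(n-2)r^{n-1}Q$, so
\begin{equation*}
\int_{B_R}Q\dd x=\frac{n\omega_n}{n-2}R^{n-2}P(R).
\end{equation*}
Finally, $P$ is strictly increasing on $[0,1]$ and equals $(n-1)\sin^2\vartheta_n$ on $[1,\infty)$.
\end{proof}

\begin{remark}\label{rem:threshold}
The assumption $n\le6$ is needed only for the existence of $f$. We recall the phase-plane argument of \cite{JK83}. Let $h$ be the smooth odd solution of the differential equation with $h'(0)=1$. The function $P$ formed from $h$ is positive and increasing on $(0,\infty)$. Hence $0<h<\pi$, $rh'$ is bounded, and $\sin h$ stays away from zero as $r\to\infty$. The function $y(t)=\pi/2-h(e^t)$ solves
\begin{equation*}
y''+(n-2)y'+(n-1)\sin y\cos y=0.
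\end{equation*}
If $h'$ never vanished, $y$ would converge monotonically to an equilibrium in $(-\pi/2,\pi/2)$, hence to $0$. This is impossible when $(n-2)^2<4(n-1)$, since $0$ is then a focus. At the first zero of $h'$ we have $h>\pi/2$, because $r^{n-1}h'$ increases while $h<\pi/2$. Rescaling this zero to $r=1$ gives $f$.
\end{remark}

\section{Stable cuts}\label{sec:cuts}

Given $\Om$ and $0\ne\mu\in\Mc(\overline\Om)$, consider on $\D(\Om)$ the form
\begin{equation*}
\q(v,w)=\int_\Om\nabla v\cdot\nabla w\dd x-\int vw\dd\mu,\qquad\q[v]=\q(v,v).
\end{equation*}
Supports are taken in $\overline\Om$, so they are compact.

\begin{definition*}
A closed set $Z\subset\R^n$ is a \emph{stable cut} for $(\Om,\mu)$ if $\q[v]\ge0$ for every $v\in\D(\Om)$ that vanishes on $Z\cap\overline\Om$.
\end{definition*}

It is enough to check this for functions whose support is disjoint from $Z$. Indeed, if $v$ vanishes on $Z\cap\overline\Om$, then $v_\varepsilon=\operatorname{sgn}(v)(|v|-\varepsilon)_+\in\D(\Om)$ is such a function, $|\nabla v_\varepsilon|\le|\nabla v|$, and $v_\varepsilon\to v$ uniformly as $\varepsilon\downarrow0$.

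\subsection{Existence of cuts}

\begin{lemma}\label{lem:cut}
If $\lambda_1^N(\Om,\mu)=1$, then every continuous function $\varphi:\R^n\to\R$ has a level set $\{\varphi=t\}$ that is a stable cut.
\end{lemma}

\begin{proof}
Call $v\in\D(\Om)$ \emph{negative} if $\q[v]<0$. Two negative functions $v,w$ cannot have disjoint supports. Otherwise $\q[av+bw]=a^2\q[v]+b^2\q[w]<0$ for all $(a,b)\ne(0,0)$, and one of these combinations has $\mu$-mean zero, contrary to $\lambda_1^N=1$.

The constant function $1$ is negative and $\varphi$ is bounded on $\overline\Om$, so
\begin{equation*}
t=\sup\Bigl\{\min_{\supp v}\varphi\ :\ v\text{ is negative}\Bigr\}
\end{equation*}
is a real number. By its definition, no negative function is supported in $\{\varphi>t\}$. Nor is a negative function $w$ supported in $\{\varphi<t\}$: there would then be a negative $v$ with $\min_{\supp v}\varphi>\max_{\supp w}\varphi$, and the two supports would be disjoint.

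Now let the support of $u\in\D(\Om)$ be disjoint from $\{\varphi=t\}$. The functions $u_1=u\mathbf 1_{\{\varphi>t\}}$ and $u_2=u\mathbf 1_{\{\varphi<t\}}$ belong to $\D(\Om)$, since near each point of $\overline\Om$ each of them agrees with $u$ or with $0$. They are supported in $\{\varphi>t\}$ and $\{\varphi<t\}$, respectively. Hence $\q[u]=\q[u_1]+\q[u_2]\ge0$.
\end{proof}

This produces cuts with the same configuration as \eqref{eq:nodal}.

\begin{corollary}\label{cor:cuts}
If $\lambda_1^N(\Om,\mu)=1$, there are $c\in\R^n$ and $\rho>0$ such that each hyperplane $\{x_j=c_j\}$ and the sphere $\{|x-c|=\rho\}$ are stable cuts.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:cut} to $\varphi=x_j$ to obtain $c_j$, and then to $\varphi=|x-c|$ to obtain $\rho\ge0$. If $\rho=0$, then $\{c\}$ is a stable cut, and the function $\min\{|x-c|/\varepsilon,1\}$ gives
\begin{equation*}
\mu\bigl(\overline\Om\setminus B_\varepsilon(c)\bigr)\le\omega_n\varepsilon^{n-2}\qquad(\varepsilon>0).
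\end{equation*}
Since $n\ge3$, the nonzero measure $\mu$ would be an atom at $c$, which is excluded.
\end{proof}

\subsection{The model ball}

\begin{proposition}\label{prop:ball}
We have $\lambda_1^N(\B,Q\dd x)=1$.
\end{proposition}

\begin{proof}
Take $\Om=\B$ and $\mu=Q\dd x$. We first check that each $Z_j$ is a stable cut. If the support of $w\in\D(\B)$ is disjoint from $Z_j$, then $w^2/U_j\in H^1(\B)$. Testing the $j$th equation of \eqref{eq:harmonic} with this function gives Picone's identity
\begin{equation*}
\q[w]=\int_{\B}\Bigl(|\nabla w|^2-\nabla U_j\cdot\nabla\frac{w^2}{U_j}\Bigr)\dd x=\int_{\B}\Bigl|\nabla w-\frac{w}{U_j}\nabla U_j\Bigr|^2\dd x\ge0.
\end{equation*}
By rotational symmetry, every hyperplane through the origin is then a stable cut.

As $Q$ is smooth and positive on $\overline{\B}$, the value $\lambda=\lambda_1^N(\B,Q\dd x)$ is attained by a Neumann eigenfunction $v\in C^\infty(\overline{\B})$, with $-\Delta v=\lambda Qv$ and $\int v\dd\mu=0$. The odd trial function $U_1$ gives $\lambda\le1$. Suppose that $\lambda<1$.

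Let $T$ be the reflection in a hyperplane through the origin. The function $w=v-v\circ T$ solves the same Neumann problem as $v$ and vanishes on the hyperplane. Thus $0\le\q[w]=(\lambda-1)\int w^2\dd\mu$, and $w=0$. Since $T$ was arbitrary, $v$ is radial. It therefore equals a constant $b$ on the stable cut $Z_{n+1}$, and we reach the contradiction
\begin{equation*}
0\le\q[v-b]=(\lambda-1)\int v^2\dd\mu-b^2\mu(\B)<0.\qedhere
\end{equation*}
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{The inequality and its sharpness}
Proposition~\ref{prop:ball} and Lemma~\ref{lem:energy} give $\overline\lambda_1^N(\B,Q\dd x)=\int_{\B}Q\dd x=K_n$. By scaling, every ball $B_R(c)$ with a measure as in \eqref{eq:rigid} gives equality in \eqref{eq:main}.

To prove \eqref{eq:main}, we may assume that its left-hand side is positive, and multiply $\mu$ by a constant so that $\lambda_1^N(\Om,\mu)=1$. Take $c$ and $\rho$ from Corollary~\ref{cor:cuts} and let $s=\rho/r_0$. Replace $\Om$ by its image under $x\mapsto(x-c)/s$, replace $\mu$ by $s^{2-n}$ times its push-forward, and replace $R$ by $R/s$. This multiplies both terms of $\q$, and both sides of \eqref{eq:main}, by $s^{2-n}$. So we still have $\lambda_1^N=1$, and by \eqref{eq:nodal} the nodal sets $Z_1,\dots,Z_{n+1}$ are now stable cuts.

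It follows that $\q[U_j]\ge0$ for every $j$. Summing over $j$, with $|U|=1$ and $|\nabla U|^2=Q$, and applying Lemma~\ref{lem:energy}, we obtain
\begin{equation}\label{eq:chain}
\overline\lambda_1^N(\Om,\mu)=\mu(\overline\Om)\le\int_\Om Q\dd x\le K_nR^{n-2}.
\end{equation}

\subsection{Rigidity}
Keep this normalization and assume equality in \eqref{eq:main}. Both inequalities in \eqref{eq:chain} are then equalities. Hence $\q[U_j]=0$ for every $j$, and Lemma~\ref{lem:energy} gives $R\ge1$ and $|\Om\mathbin\triangle B_R|=0$. The form $\q$ is nonnegative on the space of functions vanishing on $Z_j$, so the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:null}
\q(U_j,\eta)=0\qquad\text{for all }\eta\in\D(\Om)\text{ vanishing on }Z_j\cap\overline\Om.
\end{equation}
Choose $\eta=\zeta U_j$ with $\zeta\in C_c^\infty(\R^n)$ and sum over $j$. As $\sum_jU_j\nabla U_j=0$, the result is $\int\zeta\dd\mu=\int_\Om\zeta Q\dd x$. Thus $\mu=\mathbf 1_{B_R}Q\dd x$.

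If $R>1$, take a nonzero smooth $\eta\ge0$ with compact support in $\{1<|x|<R\}$. On this annulus $U_{n+1}$ is the negative constant $\cos\vartheta_n$. So $\eta$ vanishes on $Z_{n+1}$, while
\begin{equation*}
\q(U_{n+1},\eta)=-\cos\vartheta_n\int_{B_R}\eta\,Q\dd x>0,
\end{equation*}
contrary to \eqref{eq:null}. Therefore $R=1$.

The open sets $\Om\setminus\overline{\B}$ and $\B\setminus\overline\Om$ have measure zero, so they are empty and $\overline\Om=\overline{\B}$. A Lipschitz domain is the interior of its closure, so in that case $\Om=\B$. Undoing the normalization gives \eqref{eq:rigid} and completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{The Steklov bound}
The measure $\mathcal H^{n-1}|_{\partial\Om}$ belongs to $\Mc(\overline\Om)$ and gives no mass to $\Om$. It cannot satisfy \eqref{eq:rigid}, so \eqref{eq:main} is strict for it. This is the inequality of Corollary~\ref{cor:steklov}.

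For sharpness we use the approximation theorem of \cite{GKL21}, as stated in \cite[Proposition~1.4]{Vin26}: every bounded $C^1$ domain $G$ contains $C^1$ domains $G_k$ such that
\begin{equation*}
|G_k|\to|G|,\qquad\sigma_1(G_k)|\partial G_k|\to\sup_{0\le g\in L^1(G)}\overline\lambda_1^N(G,g\dd x).
\end{equation*}
For $G=\B$, this supremum equals $K_n$ by Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{GNY04}

\bibitem[CLV26]{CLV26}
D.~Chen, H.~Liu, and D.~Vinokurov, \emph{$p$-Harmonic maps and maximization of the second weighted eigenvalue on spheres}, preprint, 2026, arXiv:2612.36262.

\bibitem[CLY26]{CLY26}
D.~Chen, H.~Liu, and C.~Yang, \emph{Isoperimetric bounds for the weighted Neumann and Steklov eigenvalues in dimensions three through six}, arXiv preprint, September 2026.

\bibitem[GKL21]{GKL21}
A.~Girouard, M.~Karpukhin, and J.~Lagac\'e, \emph{Continuity of eigenvalues and shape optimisation for Laplace and Steklov problems}, Geom. Funct. Anal. \textbf{31} (2021), 513--561.

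\bibitem[GNY04]{GNY04}
A.~Grigor'yan, Y.~Netrusov, and S.-T.~Yau, \emph{Eigenvalues of elliptic operators and geometric applications}, Surveys in Differential Geometry, vol.~IX, International Press, 2004, 147--217.

\bibitem[Her70]{Her70}
J.~Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970), A1645--A1648.

\bibitem[JK83]{JK83}
W.~J\"ager and H.~Kaul, \emph{Rotationally symmetric harmonic maps from a ball into a sphere and the regularity problem for weak solutions of elliptic systems}, J. Reine Angew. Math. \textbf{343} (1983), 146--161.

\bibitem[Kok14]{Kok14}
G.~Kokarev, \emph{Variational aspects of Laplace eigenvalues on Riemannian surfaces}, Adv. Math. \textbf{258} (2014), 191--239.

\bibitem[Mic08]{Mic08}
L.~Miclo, \emph{Quand est-ce que des bornes de Hardy permettent de calculer une constante de Poincar\'e exacte sur la droite?}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{17} (2008), 121--192.

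\bibitem[Sze54]{Sze54}
G.~Szeg\H{o}, \emph{Inequalities for certain eigenvalues of a membrane of given area}, J. Rational Mech. Anal. \textbf{3} (1954), 343--356.

\bibitem[Vin26]{Vin26}
D.~Vinokurov, \emph{Geometric bounds for Steklov and weighted Neumann eigenvalues on Euclidean domains}, preprint, 2026, arXiv:2604.03418.

\bibitem[Wei56]{Wei56}
H.~F.~Weinberger, \emph{An isoperimetric inequality for the $N$-dimensional free membrane problem}, J. Rational Mech. Anal. \textbf{5} (1956), 633--636.

\end{thebibliography}

\end{document}
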